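\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ba}{\mathbf a}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singular Integral Bounds and the Parabolic Jones--Wolff Condition]{Singular Integral Bounds Characterize the Parabolic Jones--Wolff Condition for General Measures}
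\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the non-atomic measures on parabolic space $\PP^n$ for which all $(n+1)$-dimensional singular integrals with kernels odd in space-time are bounded on $L^2$. They are the measures with $(n+1)$-dimensional growth whose density-weighted $\beta$-numbers satisfy a Carleson condition. No Ahlfors--David regularity, doubling, or non-degeneracy in time is assumed, and a fixed finite family of operators suffices. We obtain versions in every codimension. We also show that the parabolic Riesz transform alone upgrades weak flatness to the Carleson condition, for every measure with growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which measures carry bounded singular integrals? In Euclidean space, David and Semmes \cite{DS} answered this question for Ahlfors--David regular (ADR) measures: all odd Calder\'on--Zygmund operators are bounded exactly when the measure is uniformly rectifiable. The measures that arise from capacities and from harmonic measure are usually not ADR, and for them the answer is a Carleson condition on $\beta$-numbers weighted by the density. Azzam and Tolsa \cite{AT} found this condition for the Cauchy transform. For the class of all odd kernels, Girela-Sarri\'on \cite{GS} proved that it is sufficient, and Jaye, Nazarov, and Tolsa \cite{JNT} proved that it is necessary. In codimension one, D\k{a}browski and Tolsa \cite{DT} derived it from the Riesz transform alone.

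Let $\PP^n=\RR^n\times\RR$, with dilations $\delta_r(X,t)=(rX,r^2t)$, a homogeneous norm $\|(X,t)\|\approx|X|+|t|^{1/2}$, and open balls $B(p,r)$. Fix $0\le k\le n-1$ and put
\[
s=k+2.
\]
A \emph{vertical plane} is a set $P\times\RR$ with $P\subset\RR^n$ an affine $k$-plane. For a Radon measure $\mu$, define
\[
\theta(p,r)=\frac{\mu(B(p,r))}{r^s},\qquad
\beta(p,r)^2=\inf_{L\text{ vertical}}\frac1{r^s}\int_{B(p,r)}\Big(\frac{\dist(q,L)}r\Big)^2d\mu(q).
\]
We say that $\mu$ has \emph{growth} if $\theta_0:=\sup\theta<\infty$. A function $\Psi(p,r)\ge0$ is \emph{Carleson} if
\[
\int_B\int_0^{r(B)}\Psi(p,r)\,\frac{dr}r\,d\mu(p)\le C\mu(2B)\qquad\text{for every ball }B.
\]
The \emph{Jones--Wolff condition} asks that $\beta^2\theta$ be Carleson. For an $s$-ADR measure it is parabolic uniform rectifiability. The corresponding energy is
\[
\cE(\mu)=\int\int_0^\infty\beta(p,r)^2\,\theta(p,r)\,\frac{dr}r\,d\mu(p).
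\]

A \emph{kernel} is a function $K\in C^\infty(\PP^n\setminus\{0\})$ with $|\nabla_X^j\partial_t^lK(u)|\le C_{j,l}\|u\|^{-s-j-2l}$ for all $j,l\ge0$. It is \emph{odd} if $K(-u)=-K(u)$, and \emph{spatially odd} if $K(-X,t)=-K(X,t)$. We call $K$ \emph{bounded on $L^2(\mu)$} if the operators
\[
T_{K,\varrho}g(p)=\int_{\|q-p\|>\varrho}K(q-p)g(q)\,d\mu(q)
\]
are bounded on $L^2(\mu)$ uniformly in $\varrho>0$. Reflecting $K$ passes to the adjoint, so the order of $p$ and $q$ is immaterial. The time-symmetric Riesz kernel and the parabolic Riesz kernel are
\[
R(X,t)=\frac{X}{|t|^{(k+3)/2}}\exp\Big(-\frac{|X|^2}{4|t|}\Big),\qquad R^+=R\,\mathbf 1_{\{t>0\}}.
\]

The geometric characterizations of singular integral bounds known in $\PP^n$ concern ADR measures. Bortz, Hoffman, Hofmann, Luna-Garc\'ia, and Nystr\"om \cite{BHHLN} proved that spatially odd kernels are bounded on parabolic uniformly rectifiable sets of codimension one. Hoffman and Jaye \cite{HJ} showed that the converse fails for certain product measures, and proved it under a higher spatial dimension condition (HSDC) which excludes them. Hoffman \cite{H} showed that $R^+$ alone suffices when the support is a parabolic Lipschitz graph with small constant. Hoffman, Hyde, and Mourgoglou \cite{HHM} extended this to supports satisfying the bilateral weak geometric lemma. For general measures, the relation between $\beta$-numbers and parabolic rectifiability is studied in \cite{BGHH,K}.

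Our main theorem is a necessary and sufficient condition for arbitrary non-atomic measures.

\begin{theorem}\label{thmA}
Let $k=n-1$. There are odd kernels $K_1,\dots,K_N$, depending only on $n$, such that the following are equivalent for every non-atomic Radon measure $\mu$ on $\PP^n$.
\begin{enumerate}
\item[(i)] $K_1,\dots,K_N$ are bounded on $L^2(\mu)$.
\item[(ii)] Every odd kernel is bounded on $L^2(\mu)$.
\item[(iii)] $\mu$ has growth and satisfies the Jones--Wolff condition.
\end{enumerate}
If $\mu$ is finite and has growth, then, with constants depending only on $n$,
\[
\theta_0^2\mu(\PP^n)+\sum_{i=1}^N\sup_{\varrho>0}\|T_{K_i,\varrho}1\|_{L^2(\mu)}^2\approx\theta_0^2\mu(\PP^n)+\cE(\mu).
\]
\end{theorem}

No HSDC appears here. The odd class contains kernels that are even in space and odd in time, and these detect the product measures of \cite{HJ}.

In higher codimension there is a real obstruction, since odd kernels are bounded on $s$-planes lying in a single time slice. It turns out to be the only one. Define the rescaled measure $\mu_{p,r}$ by
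\[
\int f\,d\mu_{p,r}=r^{-s}\int f(\delta_{1/r}(q-p))\,d\mu(q).
\]
Call $(p,r)$ an \emph{$\varepsilon$-product} pair if there is a measure $\sigma=\mathcal H^j|_P\times\tau$, with $P\subset\RR^n$ a subspace of dimension $j\ge k+1$ and $\tau$ a Radon measure on $\RR$, such that
\begin{equation}\label{product}
\sup_f\Big|\int f\,d(\mu_{p,r}-\sigma)\Big|<\varepsilon\,\theta(p,r).
\end{equation}
The supremum is over parabolic $1$-Lipschitz functions supported in $B(0,2)$. Call the pair \emph{$\varepsilon$-horizontal} if one can take $j=s$ and $\tau$ a point mass at $0$. There are no such pairs when $k=n-1$. A set $\mathcal S$ of pairs is \emph{sparse} if $\theta^2\mathbf 1_{\mathcal S}$ is Carleson.

\begin{theorem}\label{thmB}
Let $0\le k\le n-1$ and $0<\varepsilon\le1/100$, and let $\mu$ have growth.
\begin{enumerate}
\item[(a)] The Jones--Wolff condition holds if and only if every odd kernel is bounded on $L^2(\mu)$ and the $\varepsilon$-horizontal pairs are sparse.
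\item[(b)] If every spatially odd kernel is bounded on $L^2(\mu)$, then the Jones--Wolff condition holds if and only if the $\varepsilon$-product pairs are sparse.
\end{enumerate}
\end{theorem}

Sparseness of the product pairs is a density-weighted form of the HSDC, so (b) is the theorem of \cite{HJ} without Ahlfors--David regularity. The next result does the same for the Riesz transform theorems of \cite{H,HHM}.

\begin{theorem}\label{thmC}
Let $0\le k\le n-1$. There is $\varepsilon=\varepsilon(n)>0$ such that a measure $\mu$ with growth satisfies the Jones--Wolff condition if and only if $R$ is bounded on $L^2(\mu)$ and the set $\{\beta^2>\varepsilon\theta\}$ is sparse. In particular, the condition holds if this set is sparse and $R^+$ is bounded on $L^2(\mu)$.
\end{theorem}

The sparseness hypothesis is automatic for every measure on a parabolic Lipschitz graph with small constant. We use all components of $R$, whereas \cite{H} uses only the transversal ones. We do not remove the flatness hypothesis from Theorem~\ref{thmC}, and the kernels in Theorem~\ref{thmA} are not the Riesz kernels. Thus we do not prove Conjecture~1.3 of \cite{HJ}, which concerns $R^+$ and ADR measures.

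The sufficiency in all three theorems comes from the following estimate.

\begin{theorem}\label{thmD}
Let $0\le k\le n-1$, let $\mu$ be a finite measure with growth, and let $K$ be an odd kernel. Then
\[
\sup_{\varrho>0}\|T_{K,\varrho}1\|_{L^2(\mu)}^2\le C_K\big(\theta_0^2\mu(\PP^n)+\cE(\mu)\big).
\]
\end{theorem}

The necessity meets a difficulty with no Euclidean counterpart. Every odd kernel cancels on the tilted hyperplane $\{t=X_1\}$. Yet this plane is far from vertical at scale one, and $\beta^2\theta$ decays at both larger and smaller scales. Its energy can be charged neither to a square function nor to neighboring scales, as in \cite{JNT}. It has to be charged to the gain in density that occurs on passing to small scales.

Our main tool measures this gain. The integral of the cube of the heat extension of a measure on a plane decreases with the scale. We write its derivative as a triple integral whose kernel does not refer to the plane. This gives an exact identity for every measure in $\PP^n$, with an integrand that is nonnegative up to an error quadratic in the distance to a vertical plane. The identity handles tilted planes. A variant shows that $\beta$-numbers control $\alpha$-numbers, so no corona decomposition or approximating graph is needed.

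Several other ideas come from earlier work. The use of compactness and symmetric measures follows \cite{MP,JNT}, and symmetrizing a triple integral goes back to \cite{MV}. The $\alpha$-numbers and their use for quasi-orthogonality are due to Tolsa \cite{To1}, and were adapted to parabolic ADR measures in \cite{H}. In Theorem~\ref{thmC} we separate near and distant scales and use the positivity of a Fourier multiplier, as in \cite{To2,H}.

Section~\ref{sec2} proves the theorems from three propositions, whose proofs are given in Section~\ref{sec3}.

\section{\texorpdfstring{$L^2$}{L2} Boundedness of Singular Integrals and the Jones--Wolff Condition}\label{sec2}

\subsection{Notation, Setting}

We write $|u|$ for the Euclidean norm on $\PP^n=\RR^{n+1}$ and $X_u$ for the spatial part of $u$. We take $\|u\|$ to be the number $r$ with $|\delta_{1/r}u|=1$. It is smooth away from $0$. It satisfies the triangle inequality because $|\delta_ru|\le r|u|$ for $r\le1$. Put $B_r=B(0,r)$. Then $|u|\le\|u\|$ in $B_1$ and $|u|\ge\|u\|$ outside $B_1$. The distance to a vertical plane is the same in both metrics. Implicit constants depend only on $n$ unless stated otherwise.

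Let $\mathcal V$ be the set of vertical planes through $0$. A \emph{flat measure} is a measure $\sigma=c\,\mathcal H^{k+1}|_V$ with $c\ge0$ and $V\in\mathcal V$. For a measure $\nu$ we abbreviate $\nu_r=\nu_{0,r}$. Flat measures satisfy $\sigma_r=\sigma$. Put $M=k+4$ and $\omega(u)=e^{-|u|/5}$, and define
\[
\|\nu\|_*=\sup\Big\{\Big|\int f\,d\nu\Big|:f\in C_c^\infty(B_1),\ \|f\|_{C^{4M}}\le1\Big\},\qquad
a(\nu)=\min_{\sigma\text{ flat}}\|\nu-\sigma\|_*.
\]
This is our $\alpha$-number. It is not divided by the density. We also set
\begin{gather*}
w(\nu)=\nu(B_1)\inf_{L\text{ vertical}}\int_{B_1}\dist(u,L)^2d\nu,\\
m(\nu)=\int\omega\,d\nu,\qquad h(\nu)=\min_{V\in\mathcal V}\int\dist(u,V)^2\omega\,d\nu,\qquad b(\nu)=m(\nu)h(\nu).
\end{gather*}
Thus $w(\mu_{p,r})=\beta(p,r)^2\theta(p,r)$ and $w\lesssim b$. Each $\Psi\in\{a,w,b\}$ satisfies
\begin{equation}\label{monotone}
\Psi(\nu)\lesssim\Psi(\nu_r),\qquad1\le r\le2.
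\end{equation}

Except in Subsections~\ref{localization} and~\ref{final} and in the appendix, $\mu$ is a finite measure with growth, and $\mm=\theta_0^2\mu(\PP^n)$. We fix $j_0\in\mathbb Z$ and write
\[
\br\Psi=\sum_{j\ge j_0}\int\Psi(\mu_{p,2^j})\,d\mu(p).
\]
No constant will depend on $j_0$. All the functionals used below satisfy $|\Psi(\mu_{p,r})|\le C\min(\theta_0,r^{-s}\mu(\PP^n))^2$, so these sums are finite and may be absorbed. If $\Psi\ge0$ and $l\ge0$, then replacing $\Psi(\nu)$ by $\Psi(\nu_{2^l})$ does not increase $\br\Psi$. By \eqref{monotone}, $\lim_{j_0\to-\infty}\br w\approx\cE(\mu)$.

For $f\in C_c^\infty(B_{1/2})$, put
\[
F_j^f\nu(q)=\int f\,d\nu_{q,2^j}.
\]
If $(f^{(j)})$ is a sequence in $C_c^\infty(B_{1/2})$ bounded in every $C^l$, then $K=\sum_j2^{-js}f^{(j)}\circ\delta_{2^{-j}}$ is a kernel. Conversely, fix a smooth even $\zeta\ge0$, radial in $X$ and supported in $B_{1/2}\setminus B_{1/8}$, with $\sum_j\zeta\circ\delta_{2^{-j}}=1$ away from $0$. Then every kernel has this form with $f^{(j)}=2^{js}\zeta\,K\circ\delta_{2^j}$. When $\varrho\approx2^{j_0}$, the sum over $j\ge j_0$ differs from the truncation of $K$ at $\varrho$ by at most $C\varrho^{-s}\mathbf 1_{B_{C\varrho}}$. By growth and Schur's test, this difference has norm at most $C\theta_0$ on $L^2(\mu)$. We therefore pass freely between the two truncations.

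Each of Theorems~\ref{thmB}(a), \ref{thmB}(b), and~\ref{thmC} has its own exceptional pairs. Let $d(\nu)=\nu(B_1)^2$ if $(0,1)$ is exceptional for $\nu$, and $d(\nu)=0$ otherwise. Put
\[
\cD(\mu)=\int\int_0^\infty d(\mu_{p,r})\,\frac{dr}r\,d\mu(p).
\]
We write $\cD_{\rm hor}$, $\cD_{\rm prod}$, and $\cD_\beta$ in the three cases. In the first two, $d$ is lower semicontinuous under vague convergence, because the inequality in \eqref{product} is strict.

\subsection{Main Estimates}

The next three propositions are proved in Section~\ref{sec3}.

\begin{proposition}\label{propG}
There is a continuous function $G(u,v)$ with Gaussian decay such that $\cG(\nu)=\iint G\,d\nu\,d\nu$ has the following properties.
\begin{enumerate}
\item[(a)] $\int_\varrho^\infty\int\cG(\mu_{p,r})\,d\mu(p)\frac{dr}r\le C\mm$ for every $\varrho>0$.
\item[(b)] $\cG(\nu)\ge-Cb(\nu)$ for every finite measure $\nu$.
\item[(c)] Suppose that $\nu(B_r)$ grows at most polynomially and that $\nu$ is supported on a $(k+1)$-dimensional subspace of $\RR^{n+1}$. Then $\cG(\nu)\ge0$, with equality only if $\nu$ is flat.
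\end{enumerate}
\end{proposition}

\begin{proposition}\label{propalpha}
We have $\br{a^2}\lesssim\mm+\br w$.
\end{proposition}

\begin{proposition}\label{propoff}
Let $f,f'\in C_c^\infty(B_{1/2})$ be odd, with $C^{4M+1}$ norms at most $1$. For $i\le j$,
\[
\Big|\int F_i^f\mu\;F_j^{f'}\mu\,d\mu\Big|\lesssim2^{-(j-i)/2}\int\Big(\sum_{l=i}^ja(\mu_{p,2^l})\Big)^2d\mu(p).
\]
\end{proposition}

Suppose that $F_j=F_j^{f^{(j)}}\mu$, where the $f^{(j)}$ are odd and bounded in $C^{4M+1}$. Proposition~\ref{propoff} and Cauchy--Schwarz give
\begin{equation}\label{ortho}
\sum_{i,j\ge j_0}2^{|i-j|/4}\Big|\int F_iF_j\,d\mu\Big|\le C\br{a^2}.
\end{equation}
Theorem~\ref{thmD} follows from \eqref{ortho} and Proposition~\ref{propalpha}. The estimates in the opposite direction are as follows.

\begin{theorem}\label{energy}
\begin{enumerate}
\item[(a)] For each $\varepsilon>0$ there are finitely many odd kernels $K_i$ such that
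\[
\cE(\mu)\le C\Big(\mm+\cD_{\rm hor}(\mu)+\sum_i\sup_\varrho\|T_{K_i,\varrho}1\|_{L^2(\mu)}^2\Big).
\]
\item[(b)] For each $\varepsilon>0$ there are finitely many spatially odd $f_i\in C_c^\infty(B_{1/2})$ such that
\[
\cE(\mu)\le C\Big(\mm+\cD_{\rm prod}(\mu)+\sum_i\sum_{j\in\mathbb Z}\|F_j^{f_i}\mu\|_{L^2(\mu)}^2\Big).
\]
\item[(c)] There is $\varepsilon=\varepsilon(n)>0$ such that
\[
\cE(\mu)\le C\Big(\mm+\cD_\beta(\mu)+\sup_\varrho\|T_{R,\varrho}1\|_{L^2(\mu)}^2\Big).
\]
\end{enumerate}
The kernels, the functions, and the constants depend only on $n$, $k$, and $\varepsilon$.
\end{theorem}

\subsection{A Compactness Lemma}

We treat two cases together. In the \emph{odd case}, test functions are odd and $d$ refers to horizontal pairs. In the \emph{spatial case}, they are spatially odd and $d$ refers to product pairs. Choose test functions $f_1,f_2,\ldots\in C_c^\infty(B_{1/2})$ whose span is uniformly dense among the functions in $C_c(B_{1/2})$ of the same parity. We take $f_i=X_i\varphi$ for $i\le n$, where $\varphi\in C_c^\infty(B_{1/2})$ is nonnegative, even in $X$ and in $t$, and equal to $1$ on $B_{1/4}$. Set
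\begin{gather*}
\overline\cG(\nu)=\int_{1/2}^1\cG(\nu_r)\frac{dr}r,\qquad D_N(\nu)=\int_1^Nd(\nu_r)\frac{dr}r,\\
S_N(\nu)=\sum_{i=1}^N\sum_{j=0}^N\Big(|F_j^{f_i}\nu(0)|^2+\frac1{\nu(B_{2^{j+1}})}\int_{B_{2^j}}|F_j^{f_i}\nu|^2d\nu\Big),
\end{gather*}
with $0/0=0$.

\begin{lemma}\label{key}
For every $\eta>0$ there is $N$ such that every finite measure $\nu$ satisfies
\begin{equation}\label{keyineq}
b(\nu)\le\eta\sum_{j\ge1}2^{-j}b(\nu_{2^j})+N\big(\overline\cG(\nu)_++S_N(\nu)+D_N(\nu)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that for each $N$ a measure $\nu^N$ violates \eqref{keyineq}. Then $h(\nu^N)>0$. Every term is homogeneous of degree two in $\nu$, so we may assume $m(\nu^N)=1$.

\emph{Step 1: a symmetric limit.} We have $b(\nu^N_{2^j})\le\eta^{-1}2^jb(\nu^N)$. Since $\omega\circ\delta_{2^{-j}}\ge\omega$, we also have $h(\nu^N_{2^j})\ge2^{-j(s+2)}h(\nu^N)$. Hence $m(\nu^N_{2^j})\le\eta^{-1}2^{j(s+3)}$, and so
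\[
\nu^N(B_r)\le C_\eta r^{2s+3},\qquad r\ge1.
\]
Pass to a vaguely convergent subsequence with limit $\nu$. By this uniform bound, $m$, $h$, and $\overline\cG$ converge at every fixed scale. Thus $m(\nu)=1$, the numbers $b(\nu^N)$ are bounded, and $S_N(\nu^N)\to0$. Using Fatou's lemma for the last assertion, we obtain
\begin{equation}\label{limit}
b(\nu_{2^j})\le C_\eta2^j\quad(j\ge1),\qquad\overline\cG(\nu)\le0,\qquad\int_1^\infty d(\nu_r)\frac{dr}r=0.
\end{equation}
By lower semicontinuity, $d(\nu_r)=0$ for every $r>1$.

For fixed $i,j$, the functions $F_j^{f_i}\nu^N$ converge locally uniformly to $F_j^{f_i}\nu$. The limit therefore vanishes at $0$ and on $B_{2^j}\cap\supp\nu$. As $i$ and $j$ are arbitrary, $\nu$ is invariant under reflection in every point $q\in\supp\nu\cup\{0\}$. The reflection is $u\mapsto2q-u$ in the odd case, and $(X,t)\mapsto(2X_q-X,t)$ in the spatial case. Composing two reflections, we find that $\nu$ is invariant under translation by $2q$, respectively by $(2X_q,0)$.

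\emph{Step 2: $\nu$ is supported on a subspace of dimension $k+1$.} Consider the odd case, and let $W$ be the span of $\supp\nu$. Then $\nu$ is a nonzero measure on $W$ that is periodic under a lattice of full rank in $W$. Suppose that $\dim W\ge k+2$. If $W$ contains the time axis, put $W'=W$ and $s'=\dim W+1$. Otherwise let $W'$ be the projection of $W$ onto $\{t=0\}$ and put $s'=\dim W$. In both situations periodicity gives, for some $c>0$,
\[
r^{s-s'}\nu_r\longrightarrow c\,\mathcal H^{\dim W}|_{W'}\qquad(r\to\infty).
\]
No vertical plane contains $W'$. If $s'\ge s+1$, it follows that $\liminf r^{-2}b(\nu_r)>0$, contrary to \eqref{limit}. Otherwise $W'$ is an $s$-plane in $\{t=0\}$ and $s'=s$. Then $d(\nu_r)>0$ for large $r$, which is again a contradiction.

In the spatial case, let $P$ be the span of the spatial parts of the points of $\supp\nu$, and suppose that $\dim P\ge k+1$. Average the translates of $\nu$ over a fundamental domain of a lattice of periods in $P$. The result is a product $\sigma=\mathcal H^{\dim P}|_P\times\tau$. For large $r$ and $f$ as in \eqref{product},
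\[
\Big|\int f\,d(\nu_r-\sigma_r)\Big|\le C_\nu r^{-1}\nu_r(B_3).
\]
By polynomial growth, $\nu(B_{3r})\le C\nu(B_r)$ along a sequence $r\to\infty$. So $d(\nu_r)>0$ for some $r>1$, a contradiction.

Each $\nu_r$ is now supported on a $(k+1)$-dimensional subspace. Since $\overline\cG(\nu)\le0$, Proposition~\ref{propG}(c) shows that $\nu$ is flat.

\emph{Step 3: improvement of flatness.} Fix $A=2^j\ge8$ and let $N$ be large. Put $\lambda=\nu^N_A$ and $\kappa=h(\lambda)^{1/2}$. Since $\nu_A=\nu$, we have $m(\lambda)\to1$ and $\kappa\to0$. Let $\Pi$ be the projection onto the normal space of a plane realizing $h(\lambda)$. For $y\in B_{1/8}$, define
\[
\Gamma(y)=\frac{\int\Pi u\,\varphi(u-y)\,d\lambda(u)}{\int\varphi(u-y)\,d\lambda(u)}.
\]
The denominator is comparable to $1$ and has bounded derivatives. By Cauchy--Schwarz, $\|\Gamma\|_{C^2(B_{1/8})}\lesssim\kappa$. Writing $q=\delta_Ay$, we also have
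\[
|\Gamma(y)-\Pi y|\lesssim E(q):=\sum_{i\le n}|F_j^{f_i}\nu^N(q)|.
\]
Let $\ell(u)=\Pi u-\nabla_X\Gamma(0)X_u$. This linear map takes values in the range of $\Pi$, is independent of time, and is within $C\kappa$ of $\Pi$. Its kernel $V$ therefore belongs to $\mathcal V$, and $\dist(u,V)\le2|\ell(u)|$. Taylor's formula gives $|\ell(y)|\lesssim E(q)+E(0)+\kappa\|y\|^2$. Consequently
\[
|\ell(q)|\lesssim
\begin{cases}
AE(q)+AE(0)+\kappa\|q\|^2/A,&q\in B_{A/8},\\
|\Pi q|+\kappa\|q\|^2/A,&q\notin B_{A/8}.
\end{cases}
\]
Outside $B_{A/8}$ we have $\omega(q)\le e^{-A/80}\omega(\delta_{1/A}q)$. The integral of $|\Pi q|^2\omega\,d\nu^N$ over that region is thus at most $A^{s+2}e^{-A/80}\kappa^2$. Also $\int\|q\|^4\omega\,d\nu^N\lesssim1$ for large $N$, because $\nu$ is flat and $m(\nu)=1$. Squaring and integrating, we get
\[
b(\nu^N)=h(\nu^N)\le CA^{-2}b(\nu^N_A)+C_AS_N(\nu^N),
\]
with $C$ independent of $A$. Choose $A$ with $CA^{-2}\le\eta A^{-1}$. Then $\nu^N$ satisfies \eqref{keyineq} for large $N$, which is the desired contradiction.
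\end{proof}

\subsection{The Proof of Theorem~\ref{energy}(a) and (b)}

If $p\in B(q,r)$, then $\mu(B(p,2r))\ge\mu(B(q,r))$. Fubini's theorem therefore gives
\[
\br{S_N+D_N}\le C_NZ_N,\qquad Z_N:=\cD(\mu)+\sum_{i\le N}\sum_{j\ge j_0}\|F_j^{f_i}\mu\|_{L^2(\mu)}^2.
\]
We use Lemma~\ref{key} twice. With $\eta=1/2$ it provides $N_1$ such that
\[
\br b\le2N_1\br{\overline\cG_+}+CZ_{N_1}\le C\mm+2N_1\br{\overline\cG_-}+CZ_{N_1}.
\]
The second inequality is Proposition~\ref{propG}(a). By Proposition~\ref{propG}(b) and \eqref{monotone}, $\overline\cG_-\le C_0b$. Moreover $\overline\cG_+=0$ wherever $\overline\cG_->0$. Applying the lemma at those points with $\eta=(4C_0N_1)^{-1}$, we get
\[
2N_1\br{\overline\cG_-}\le\tfrac12\br b+CZ_{N_2}.
\]
With $N=\max(N_1,N_2)$, it follows that
\begin{equation}\label{squarebound}
\br w\lesssim\br b\le C(\mm+Z_N).
\end{equation}
In the spatial case, letting $j_0\to-\infty$ proves (b).

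In the odd case, take a large integer $J$ and define the odd kernels
\[
K_{i,l}=\sum_{j\equiv l\ (\mathrm{mod}\ J)}2^{-js}f_i\circ\delta_{2^{-j}},\qquad1\le i\le N,\quad0\le l<J.
\]
Distinct scales in one of these sums differ by at least $J$. By \eqref{ortho} and Proposition~\ref{propalpha},
\[
\sum_{i\le N}\sum_{j\ge j_0}\|F_j^{f_i}\mu\|_{L^2(\mu)}^2
\le\sum_{i,l}\Big\|\sum_{j\ge j_0,\ j\equiv l}F_j^{f_i}\mu\Big\|_{L^2(\mu)}^2+C2^{-J/4}(\mm+\br w),
\]
where $C$ does not depend on $J$. Insert this in \eqref{squarebound}, choose $J$ so that the term $\br w$ can be absorbed, and let $j_0\to-\infty$. This proves (a).

\subsection{The Riesz Transform}

Write $\zeta R=X\psi$, where $\psi\ge0$ is smooth and even. Put $\psi_j=2^{-j(s+1)}\psi\circ\delta_{2^{-j}}$. By homogeneity, the pieces of $R$ are
\[
F_j\nu(q)=\int(X_u-X_q)\,\psi_j(u-q)\,d\nu(u).
\]
Given an integer $J\ge1$, let $I_J=\{-J-3,\dots,-4\}$. The constant $C$ in the next lemma does not depend on $J$.

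\begin{lemma}\label{window}
There is $C=C(n)$ with the following property. For every $J$ there is $\delta>0$ such that $a(\nu)<\delta\nu(B_{1/2})$ implies
\begin{equation}\label{windowineq}
\sum_{j\in I_J}\int_{B_{1/8}}w(\nu_{q,2^j})\,d\nu(q)\le C\int_{B_{1/2}}\Big(\Big|\sum_{j\in I_J}F_j\nu(q)\Big|^2+w(\nu_{q,1})\Big)d\nu(q).
\end{equation}
\end{lemma}

\begin{proof}
Fix $C$ and $J$. Suppose that \eqref{windowineq} fails for measures $\nu^N$ with $\nu^N(B_{1/2})=1$ and $a(\nu^N)\to0$. We will show that $C$ is bounded by a dimensional constant. Along a subsequence, $\nu^N$ converges vaguely in $B_1$ to a flat measure $\sigma=c\,\mathcal H^{k+1}|_V$ with $c\approx1$.

Let $L_N$ be a vertical plane minimizing $\kappa_N^2=\int_{B_{1/2}}\dist(u,L_N)^2d\nu^N$, and let $\Pi_N$ be the projection onto its normal space. Then $\kappa_N\to0$. Also $\kappa_N>0$, since otherwise the left side of \eqref{windowineq} vanishes. For $q\in B_{1/2}$ we have $w(\nu^N_{q,1})\ge\kappa_N^2$.

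Put $\hh_N(u)=(u-\pi_{L_N}u)/\kappa_N$, where $\pi_{L_N}$ is the nearest point projection. After passing to a further subsequence, we have vague convergence in $B_{1/2}$:
\[
\hh_N\nu^N\to\hh\,\sigma,\qquad|\hh_N|^2\nu^N\to|\hh|^2\sigma+\mathfrak d.
\]
Here $\mathfrak d\ge0$ and $\|\hh\|_{L^2(\sigma)}^2+\mathfrak d(B_{1/2})\le1$, by Cauchy--Schwarz. Extend $\hh$ by zero to $V$.

Let $\Psi=\sum_{j\in I_J}\psi_j$, which is supported in $B_{1/32}$. Let $\mathcal L$ be the Fourier multiplier on $V$ with symbol
\[
\mathsf l(\xi)=\sum_{j\in I_J}2^{-j}\mathsf l_0(\delta_{2^j}\xi),\qquad\mathsf l_0(\xi)=\int(1-\cos(\xi\cdot u))\psi(u)\,d\sigma(u).
\]
On $B_{3/8}$,
\[
\kappa_N^{-1}\Pi_N\sum_{j\in I_J}F_j\nu^N=\Psi*(\hh_N\nu^N)-(\Psi*\nu^N)\hh_N,
\]
and both convolutions converge uniformly. Expanding the square, we find that the right side of \eqref{windowineq}, divided by $\kappa_N^2$, has lower limit at least $CY$, where
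\[
Y=1+\int_{B_{3/8}}|\mathcal L\hh|^2d\sigma+\int_{B_{3/8}}(\Psi*\sigma)^2d\mathfrak d<\infty.
\]

The function $\mathsf l_0$ is nonnegative and bounded below outside the unit ball, and $\psi*\sigma\gtrsim1$ near $V$. Keeping a single term in each sum gives
\[
1+\mathsf l(\xi)\gtrsim\min(2^J,\|\xi\|),\qquad1+\Psi*\sigma(u)\gtrsim\min(2^J,\dist(u,V)^{-1}).
\]
Since $|\nabla\mathsf l_0(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$, we have $|\nabla\mathsf l|\lesssim1$ uniformly in $J$. Fix $\chi\in C_c^\infty(B_{3/8})$ equal to $1$ on $B_{1/4}$, and put $g=\chi\hh$. By Plancherel, the commutator $[\mathcal L,\chi]$ has norm $\lesssim\int|\xi||\widehat{\chi|_V}|\,d\xi\lesssim1$ on $L^2(\sigma)$. Therefore
\begin{equation}\label{Ybound}
\int\min(2^J,\|\xi\|)^2|\widehat g(\xi)|^2d\xi+\int_{B_{1/4}}\min(2^J,\dist(u,V)^{-1})^2d\mathfrak d\lesssim Y.
\end{equation}

We estimate the left side of \eqref{windowineq} by the Fourier proof of Dorronsoro's inequality. Let $g_j$ be the convolution of $g$ on $V$ with the parabolic dilate, at scale $2^j$, of the standard Gaussian. Extend $g_j$ to be constant in the directions normal to $V$, and put
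\[
\ell_q(u)=g_j(q)+\nabla_Xg_j(q)(X_u-X_q).
\]
The affine map $\kappa_N\Pi_N(\hh_N-\ell_q)$ is independent of time and has linear part $\Pi_N+O_J(\kappa_N)$. For large $N$, its zero set is a vertical plane whose distance from $u$ is at most $2\kappa_N|\hh_N(u)-\ell_q(u)|$. Also $\nu^N(B(q,2^j))\lesssim2^{js}$ for large $N$, uniformly in $q\in B_{1/8}$ and $j\in I_J$. Hence
\begin{align*}
\limsup_N\kappa_N^{-2}\int_{B_{1/8}}w(\nu^N_{q,2^j})\,d\nu^N
&\lesssim2^{-j(s+2)}\int_{\overline B_{1/8}}\int_{\overline B(q,2^j)}\big(|g-\ell_q|^2d\sigma+d\mathfrak d\big)\,d\sigma(q)\\
&\lesssim4^{-j}\int\min(1,2^j\|\xi\|)^4|\widehat g|^2d\xi+4^{-j}\mathfrak d\{u\in B_{1/4}:\dist(u,V)\le2^j\}.
\end{align*}
For the last step, fix $y\in V$ with $\|y\|\le2^j$. The function $q\mapsto g(q+y)-\ell_q(q+y)$ is obtained from $g$ by a multiplier of size $O(\min(1,2^j\|\xi\|)^2)$. The sum of these bounds over $j\in I_J$ is controlled by the left side of \eqref{Ybound}. We conclude that $CY\lesssim Y$, which is false if $C$ is a large enough dimensional constant.
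\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}(c)]
Write $F_i=F_i\mu$ for $i\ge j_0$ and $F_i=0$ for $i<j_0$. Put $W_j=\sum_{i\in I_J}F_{j+i}$. By \eqref{ortho},
\begin{equation}\label{fejer}
\sum_j\|W_j\|_{L^2(\mu)}^2=\sum_{i,i'}(J-|i-i'|)_+\int F_i\cdot F_{i'}\,d\mu\le J\Big\|\sum_iF_i\Big\|_{L^2(\mu)}^2+C\br{a^2}.
\end{equation}
Fix $j\ge j_0+J+3$, and let $E_j$ be the set of $p$ for which $\mu_{p,2^j}$ satisfies the hypothesis of Lemma~\ref{window}. Apply the lemma at the points of a maximal $2^{j-3}$-separated subset of $E_j$. By bounded overlap,
\[
\sum_{i\in I_J}\int_{E_j}w(\mu_{p,2^{j+i}})\,d\mu\le C\|W_j\|_{L^2(\mu)}^2+C\int w(\mu_{p,2^j})\,d\mu.
\]
For every $\nu$ we have $w(\nu)\le\varepsilon\nu(B_1)^2+d(\nu)$. If $p\notin E_j$, then $\mu_{p,2^j}(B_{1/2})\le\delta^{-1}a(\mu_{p,2^j})$. For such $p$ and $i\in I_J$, \eqref{monotone} gives
\[
w(\mu_{p,2^{j+i}})\le C_J\,\varepsilon\,a(\mu_{p,2^j})^2+C\int_{2^{j+i}}^{2^{j+i+1}}d(\mu_{p,r})\frac{dr}r.
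\]
Sum these bounds over $j$. Every scale from $j_0+J$ on occurs $J$ times, and each of the first $J$ scales contributes at most $\mm$ to $\br w$. Dividing by $J$ and using \eqref{fejer} and Proposition~\ref{propalpha}, we obtain
\[
\br w\le C\Big\|\sum_iF_i\Big\|_{L^2(\mu)}^2+C\cD_\beta(\mu)+C_J\mm+\Big(\frac CJ+C_J\varepsilon\Big)\br w.
\]
Choose $J$ large and then $\varepsilon$ small, absorb the last term, and let $j_0\to-\infty$.
\end{proof}

\subsection{Localization}\label{localization}

From here to the end of the section, $\mu$ need not be finite.

\begin{lemma}\label{sufficient}
If $\mu$ has growth and satisfies the Jones--Wolff condition, then every odd kernel is bounded on $L^2(\mu)$.
\end{lemma}

\begin{proof}
We use the following case of the theorem of Hyt\"onen and Martikainen \cite{HM}. Let $\mu$ have growth. Let $T$ be an $L^2(\mu)$-bounded operator whose kernel satisfies the $s$-dimensional Calder\'on--Zygmund size and H\"older estimates. Suppose that, for every ball $B$ and for $g=T1$ and $g=T^*1$,
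\[
\Big|\int_BT\mathbf 1_B\,d\mu\Big|\le C\mu(4B),\qquad\inf_c\int_B|g-c|^2d\mu\le C\mu(4B).
\]
Then $\|T\|$ is bounded in terms of $n$, $C$, $\theta_0$, and the kernel constants.

Let $T$ be a finite sum of consecutive dyadic pieces of an odd kernel. It is bounded and $T^*=-T$, so the first condition is trivial. The oscillation of $T\mathbf 1_{\PP^n\setminus2B}$ on $B$ is at most $C\theta_0$. Finally, $\cE(\mu|_{2B})\le C\mu(4B)$. Indeed, the scales $r\le2r(B)$ are controlled by hypothesis, and at larger scales the integrand is at most $(\mu(2B)/r^s)^2$. Now \eqref{ortho} and Proposition~\ref{propalpha}, applied to $\mu|_{2B}$, give $\int_B|T\mathbf 1_{2B}|^2d\mu\le C\mu(4B)$. The finite sums are therefore uniformly bounded, and the lemma follows.
\end{proof}

\begin{lemma}\label{restrict}
Suppose that $\mu$ has growth and that the exceptional pairs of one of the three kinds are sparse. Then every ball $B$ has a concentric ball $B'$, with $2B\subset B'\subset3B$, such that $\cD(\mu|_{B'})\le C\mu(6B)$.
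\end{lemma}

\begin{proof}
By scaling, let $B=B_1$ and $B'=B_\varrho$ with $2\le\varrho\le3$. If $\|p\|+2r\le\varrho$, then the integrand of $\cD$ at $(p,r)$ is the same for $\mu|_{B'}$ as for $\mu$. These pairs contribute at most $C\mu(6B)$. For the remaining pairs the integrand is at most $C\theta_0^2\min(1,r^{-2s})$, so they contribute at most
\[
C\theta_0^2\int_{B_\varrho}\log\frac6{\varrho-\|p\|}\,d\mu(p).
\]
The average of this quantity over $\varrho\in[2,3]$ is at most $C\theta_0^2\mu(3B)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thmA}, \ref{thmB}, and~\ref{thmC}}\label{final}

Suppose first that $\mu$ has growth and satisfies the Jones--Wolff condition. By Lemma~\ref{sufficient}, all odd kernels are bounded, including $R$. The set $\{\beta^2>\varepsilon\theta\}$ is sparse, because $\theta^2\le\varepsilon^{-1}\beta^2\theta$ on it.

Now let $(p,r)$ be an $\varepsilon$-product pair with $\varepsilon\le1/100$, and put $\nu=\mu_{p,r}$. Testing \eqref{product} with a cutoff gives $\sigma(\overline B_{5/4})\ge(1-4\varepsilon)\nu(B_1)$. Let $L$ be a vertical plane and put $g=\min(1,\dist(\cdot,L))$. Since $\dim P>k$, the measure $\sigma$ is invariant under a translation $v$ normal to $L$ with $|v|=1/4$. As $g(u)+g(u+v)\ge1/4$, we have $\int_{\overline B_{3/2}}g\,d\sigma\ge\frac18\sigma(\overline B_{5/4})$. Testing \eqref{product} with $g$ times a $3$-Lipschitz cutoff yields $\int_{B_2}g\,d\nu\ge\nu(B_1)/16$. By Cauchy--Schwarz,
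\[
\theta(p,r)^2\lesssim\beta(p,2r)^2\theta(p,2r).
\]
So the product pairs, which include the horizontal pairs, are sparse.

For the converse implications in Theorems~\ref{thmB} and~\ref{thmC}, fix a ball $B$ and apply Theorem~\ref{energy} to $\mu|_{B'}$, with $B'$ from Lemma~\ref{restrict}. In cases (a) and (c), the singular integral term is at most $C\mu(B')$ by hypothesis. In case (b), the kernel $\sum_jc_j2^{-js}f_i\circ\delta_{2^{-j}}$ is bounded on $L^2(\mu)$ for every $(c_j)\in\ell^\infty$. By the uniform boundedness principle, its partial sums are bounded uniformly over $\|c\|_\infty\le1$. Averaging over random signs, as in \cite{DS}, bounds the square function term by $C\mu(B')$. In all three cases,
\[
\int_B\int_0^{r(B)}\beta^2\theta\,\frac{dr}r\,d\mu\le\cE(\mu|_{B'})\le C\mu(6B).
\]
To replace $6B$ by $2B$, cover $B$ by boundedly many balls of radius $r(B)/6$ centered in $B$. The scales between $r(B)/6$ and $r(B)$ contribute at most $C\theta_0^2\mu(B)$. This proves Theorem~\ref{thmB} and the equivalence in Theorem~\ref{thmC}. Since $R(u)=R^+(u)-R^+(-u)$, boundedness of $R^+$ implies that of $R$ by duality, as observed in \cite{H}.

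Finally, let $k=n-1$, so that $\cD_{\rm hor}=0$. Let $K_1,\dots,K_N$ consist of the kernels from Theorem~\ref{energy}(a) and the $n+1$ kernels in Lemma~\ref{growth}. Then (i) implies growth by that lemma, and the argument just given yields (iii). Lemma~\ref{sufficient} shows that (iii) implies (ii), which contains (i). The two-sided estimate follows from Theorems~\ref{thmD} and~\ref{energy}(a). This proves Theorem~\ref{thmA}.

\section{\texorpdfstring{$\alpha$}{Alpha}-Numbers and Monotonicity Formulas for General Measures}\label{sec3}

\subsection{Two Monotonicity Formulas}

For $\Sigma=(x,y)\in(0,\infty)^2$, let $\gamma_\Sigma$ be the centered Gaussian density on $\RR^k\times\RR$ with variance $x$ in each spatial direction and variance $y$ in time. Given $\Sigma_l=(x_l,y_l)$ and points $p_l=(X_l,t_l)\in\PP^n$, $l=1,2,3$, put $\Delta(x)=x_1x_2+x_2x_3+x_3x_1$ and
\begin{gather*}
Q(p_1,p_2,p_3)=\min_{(X,t)\in\PP^n}\sum_{l=1}^3\Big(\frac{|X-X_l|^2}{2x_l}+\frac{(t-t_l)^2}{2y_l}\Big),\\
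\Lambda_{\Sigma_1,\Sigma_2,\Sigma_3}=(2\pi)^{-k-1}\Delta(x)^{-k/2}\Delta(y)^{-1/2}e^{-Q}.
\end{gather*}
This function is defined for all triples in $\PP^n$. If the points lie in a plane $V\in\mathcal V$, completing the square gives
\begin{equation}\label{triple}
\Lambda_{\Sigma_1,\Sigma_2,\Sigma_3}(p_1,p_2,p_3)=\int_V\prod_{l=1}^3\gamma_{\Sigma_l}(z-p_l)\,dz.
\end{equation}
We use two choices of variances, one fixed and one random. In each case put
\begin{equation}\label{Idef}
I(r)=r^{-2s}\iiint\EE\,\Lambda_{\Sigma_1,\Sigma_2,\Sigma_3}(\delta_{1/r}p_1,\delta_{1/r}p_2,\delta_{1/r}p_3)\,d\mu(p_1)\,d\mu(p_2)\,d\mu(p_3).
\end{equation}

\subsubsection{Fixed variances}
Take $\Sigma_l=(1,1)$ and write $\Lambda$ for the resulting function. It is invariant under Euclidean rotations, so \eqref{triple} holds on every $(k+1)$-dimensional subspace $W$, with $\gamma$ the standard Gaussian on $W$. Let $\mathsf D=\operatorname{diag}(1,\dots,1,2)$ be the generator of the dilations. Define
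\[
G(u,v)=\Lambda(0,u,v)\Big(\mathsf D(\bar z-u)\cdot(\bar z-v)+\frac s3\Big),\qquad\bar z=\frac{u+v}3.
\]
Here $Q=\frac12\sum|q_l|^2$, where $q_l$ is $p_l$ minus the centroid of the triple. The operator $-r\partial_r$ multiplies the integrand of \eqref{Idef} by $2s-\sum\mathsf Dq_l\cdot q_l$, evaluated at the rescaled points. Since $\sum q_l=0$, this factor equals $2s+2\sum_{l<l'}\mathsf Dq_l\cdot q_{l'}$. By symmetry in the three points,
\begin{equation}\label{idG}
-rI'(r)=6\int\cG(\mu_{p,r})\,d\mu(p).
\end{equation}
Suppose that $\nu$ is supported on $W$, and put $\rho=\gamma*\nu$ on $W$. The product $\gamma(z)\gamma(z-u)\gamma(z-v)$ is $\Lambda(0,u,v)$ times a Gaussian density with mean $\bar z$ and variance $1/3$ in each direction. The trace of the form $\mathsf D$ on $W$ is $s-\dist(\mathbf t,W)^2$, where $\mathbf t$ is the unit time vector and the distance is Euclidean. Hence
\begin{equation}\label{posG}
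\cG(\nu)=\int_W\Big(\mathsf D\nabla\rho\cdot\nabla\rho+\frac{\dist(\mathbf t,W)^2}3\rho^2\Big)\gamma\,dz.
\end{equation}

\subsubsection{Random variances}
A Gaussian damps high frequencies too strongly to control $a(\nu)$, so we also use a mixture whose Fourier transform decays polynomially. Let the six numbers $x_l,y_l$ be independent, with density $x^{M-1}e^{-x}/(M-1)!$. Then $\phi=\EE\gamma_\Sigma$ is positive and continuous, and
\begin{equation}\label{phihat}
\widehat\phi(\xi,\tau)=(1+|\xi|^2/2)^{-M}(1+\tau^2/2)^{-M}.
\end{equation}
Let $\vartheta$ be an independent exponential variable of mean one. The sum $x_1+\vartheta$ has density $x^Me^{-x}/M!$. Integrating by parts in $\vartheta$, we obtain
\begin{equation}\label{stein}
\EE\,x_1g'(x_1)=M\,\EE\,g'(x_1+\vartheta)=M\,\EE\big(g(x_1+\vartheta)-g(x_1)\big).
\end{equation}
Put $\Sigma^{(1)}=\Sigma+(\vartheta,0)$ and $\Sigma^{(2)}=\Sigma+(0,\vartheta)$. Define $\cB(\nu)=\iint H\,d\nu\,d\nu$, where
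\[
H(u,v)=\sum_{i=1}^2i\,\EE\Big(\Lambda_{\Sigma_1,\Sigma_2,\Sigma_3}+\Lambda_{\Sigma_1^{(i)},\Sigma_2,\Sigma_3}-\Lambda_{\Sigma_1,\Sigma_2^{(i)},\Sigma_3}-\Lambda_{\Sigma_1,\Sigma_2,\Sigma_3^{(i)}}\Big)(0,u,v).
\]
The rescaling in \eqref{Idef}, including the factor $r^{-2s}$, amounts to replacing each $(x_l,y_l)$ by $(r^2x_l,r^4y_l)$. So $r\partial_r$ acts as $\sum_l(2x_l\partial_{x_l}+4y_l\partial_{y_l})$. The derivatives involved are integrable because $M>k+2$. After integration against $\mu\times\mu\times\mu$, it does not matter which of the three variances carries the superscript $(i)$. Thus \eqref{stein} gives
\begin{equation}\label{idB}
-rI'(r)=6M\int\cB(\mu_{p,r})\,d\mu(p).
\end{equation}
Suppose that $\nu$ is supported on $V\in\mathcal V$, and put $\rho=\phi*\nu$ on $V$. Let $Y_1$ and $Y_2$ be $\sqrt\vartheta$ times standard Gaussian vectors in the spatial part of $V$ and in the time axis, respectively. Using \eqref{triple} and expanding the square shows that
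\begin{equation}\label{posB}
\cB(\nu)=\sum_{i=1}^2i\int_V\phi(z)\,\EE\big(\rho(z+Y_i)-\rho(z)\big)^2dz.
\end{equation}

\subsection{Projecting Onto a Plane}

Fix $V\in\mathcal V$, and write $u=u'+u''$ with $u'\in V$ and $u''\perp V$. Let $\nu^V$ be the image of $e^{-|u''|^2}\nu$ under $u\mapsto u'$.

\begin{lemma}\label{project}
For every finite measure $\nu$,
\[
|\cG(\nu)-\cG(\nu^V)|+|\cB(\nu)-\cB(\nu^V)|+\|\nu-\nu^V\|_*^2\lesssim m(\nu)\int|u''|^2\omega\,d\nu.
\]
Moreover, $0\le I(r)\lesssim\mm$ for both choices of variances.
\end{lemma}

\begin{proof}
Let $\lambda_-$ and $\lambda_+$ be the minimum and the maximum of $1$ and the six variances. Then $Q(0,u,v)=Q(0,u',v')+Q(0,u'',v'')$, and
\[
\frac{|u|^2+|v|^2}{6\lambda_+}\le Q(0,u,v)\le\frac{|u|^2+|v|^2}{2\lambda_-}.
\]
By the arithmetic-geometric mean inequality, $\exp(-(|u|^2+|v|^2)/6\lambda_+)\le e^{\lambda_+/6}\omega(u)\omega(v)$. Put $Z=\lambda_-^{-k-2}e^{\lambda_+/6}$. Omitting the variances from the notation, we have $\Lambda(0,u,v)\lesssim Z\omega(u)\omega(v)$. Since $|e^{-x}-e^{-y}|\le\max(x,y)e^{-\min(x,y)}$ for $x,y\ge0$, we also have
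\[
\big|\Lambda(0,u,v)-\Lambda(0,u',v')e^{-|u''|^2-|v''|^2}\big|\lesssim Z\,(|u''|^2+|v''|^2)\,\omega(u)\omega(v).
\]
As $M>k+2$, the variable $Z$ is integrable, also when $\vartheta$ is added to one variance. This proves the bound for $\cB$, and shows that $I(r)\lesssim\int m(\mu_{p,r})^2d\mu\lesssim\mm$. For $\cG$, the polynomial factor in $G$ changes by $O(|u''|^2+|v''|^2)$ under projection, and its size is absorbed by the Gaussian decay.

If $f$ is admissible for $\|\cdot\|_*$, then $|f(u)-f(u')e^{-|u''|^2}|\lesssim|u''|\omega(u)$. The remaining bound follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propG}]
Part (a) follows by integrating \eqref{idG}. For (b), apply Lemma~\ref{project} with the plane realizing $h(\nu)$, and use \eqref{posG} for $\nu^V$. In (c), \eqref{posG} gives $\cG(\nu)\ge0$. If equality holds and $\nu\ne0$, then $\mathbf t\in W$ and $\gamma*\nu$ is constant on $W$. Convolution with $\gamma$ is injective on tempered distributions, so $\nu$ is flat.
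\end{proof}

\subsection{Estimating the \texorpdfstring{$\alpha$}{Alpha}'s In Terms of the \texorpdfstring{$\beta$}{Beta}'s}

We first record how flat approximations at different scales compare. Let $\sigma^l$ realize $a(\nu_{2^l})$. Flat measures are dilation invariant, and $\|\lambda_{1/2}\|_*\lesssim\|\lambda\|_*$ for every signed measure $\lambda$. Hence $\|\sigma^l-\sigma^{l+1}\|_*\lesssim a(\nu_{2^l})+a(\nu_{2^{l+1}})$, and so
\begin{equation}\label{chain}
\|\nu_{2^l}-\sigma^{l'}\|_*\lesssim\sum_{l''=i}^ja(\nu_{2^{l''}}),\qquad i\le l,l'\le j.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propalpha}]
\emph{Step 1: $\br{a^2}\lesssim\mm+\br b$.} Let $V$ realize $h(\nu)$, and identify it with $\RR^k\times\RR$. Put $\rho=\phi*\nu^V$, and let $c$ be the mean of $\rho$ on $U=\{|X|<1\}\times(-1,1)$. The function $\phi$ and the densities of $Y_1$ and $Y_2$ are bounded below on bounded sets. (When $k=0$, only $Y_2$ is needed.) Changing the spatial and time variables one at a time, we deduce from \eqref{posB} that
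\[
\int_U|\rho-c|^2dz\lesssim\cB(\nu^V).
\]
For $f$ admissible for $\|\cdot\|_*$, put $\widetilde f=(1-\Delta_X/2)^M(1-\partial_t^2/2)^M(f|_V)$. This function is bounded and supported in $U$. By \eqref{phihat}, $f|_V=\phi*\widetilde f$, so
\[
\int f\,d\nu^V-c\int_Vf\,dz=\int_U\widetilde f\,(\rho-c)\,dz.
\]
Thus $a(\nu^V)^2\lesssim\cB(\nu^V)$. By Lemma~\ref{project}, $a(\nu)^2\le C_1\cB(\nu)+C_2b(\nu)$ with fixed constants. Apply this to $\nu_r$, average over $1\le r\le2$, and use \eqref{monotone}:
\[
a(\nu)^2\le C\int_1^2\cB(\nu_r)\frac{dr}r+C'b(\nu_2).
\]
Summing and using \eqref{idB} completes the step.

\emph{Step 2: removing the tails.} Let
\[
b_0(\nu)=\nu(B_1)\min_{V\in\mathcal V}\int_{B_1}\dist(u,V)^2d\nu.
\]
We claim that for every $\eta>0$,
\begin{equation}\label{tails}
\br b\le C_\eta\br{b_0}+\eta\br{a^2}.
\end{equation}
For $j\ge0$, let $V_j$ realize $b_0(\nu_{2^j})$, with orthogonal projection $\pi_j$. Let $\sigma=c\,\mathcal H^{k+1}|_V$ realize $a(\nu)$, and let $\pi$ be the projection onto $V$. Put
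\[
E_j^2=\sum_{l=0}^{j+1}\big(a(\nu_{2^l})^2+b_0(\nu_{2^l})\big).
\]
Test $\nu-\sigma$ against $\chi(u)(u-\pi_ju)\otimes u$, where $\chi\in C_c^\infty(B_1)$ is a fixed Euclidean radial bump. Its integral against $\sigma$ is a fixed positive multiple of $c(\mathrm{Id}-\pi_j)\pi$. Since $V$ and $V_j$ have the same dimension,
\[
c\,|\pi-\pi_j|\lesssim a(\nu)+\int_{B_1}\dist(u,V_j)\,d\nu\lesssim2^{Cj}E_j.
\]
By \eqref{chain}, $2^{-js}\nu(B_{2^j})\lesssim c+(j+2)E_j$. For $j\ge J\ge0$ it follows that $\nu(B_{2^j})|\pi_j-\pi_J|\lesssim2^{Cj}E_j$, and therefore
\[
\nu(B_{2^j})\int_{B_{2^j}}\dist(u,V_J)^2d\nu\lesssim2^{Cj}E_j^2.
\]
Now $b(\nu)\le\iint\dist(u,V_J)^2\omega(u)\omega(v)\,d\nu(u)\,d\nu(v)$. Splitting this integral according to $\max(\|u\|,\|v\|)$ gives
\[
b(\nu)\lesssim2^{CJ}b_0(\nu_{2^J})+\sum_{j>J}2^{Cj}e^{-2^j/10}E_j^2.
\]
Taking $J$ large proves \eqref{tails}.

\emph{Step 3: $\br{b_0}\lesssim\br w$.} Let $B$ be a ball of radius $r$. Let $L$ be a vertical plane minimizing $e_B=r^{-s-2}\int_{2B}\dist(q,L)^2d\mu$. For $p\in B$, using the translate of $L$ through $p$ gives
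\[
b_0(\mu_{p,r})\lesssim\frac{\mu(2B)}{r^s}\Big(e_B+\frac{\mu(2B)}{r^s}\cdot\frac{\dist(p,L)^2}{r^2}\Big).
\]
Since $2B\subset B(q,4r)$ for every $q\in2B$, we obtain
\[
\int_Bb_0(\mu_{p,r})\,d\mu(p)\lesssim\frac{\mu(2B)^2}{r^s}e_B\lesssim\int_{2B}w(\mu_{q,4r})\,d\mu(q).
\]
Sum over a cover by such balls whose doubles have bounded overlap, and then over $r=2^j$. The three steps, with $\eta$ small, prove the proposition.
\end{proof}

\subsection{Estimating the Off-Diagonal Term}

\begin{proof}[Proof of Proposition~\ref{propoff}]
Write $F=F_i^f\mu$, $F'=F_j^{f'}\mu$, and $\ba(p)=\sum_{l=i}^ja(\mu_{p,2^l})$. Odd functions have integral zero against flat measures, so $|F|\le\ba$ and $|F'|\le\ba$ everywhere. We may therefore assume $j-i\ge10$. As in \cite{To1}, we work at the middle scale. Rescale so that $\lfloor(i+j)/2\rfloor=0$. Then $i\le-5$, and $\kappa:=2^{-(j-i)/2}$ is comparable to both $2^i$ and $2^{-j}$.

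Take a smooth partition of unity $\{\chi_S\}$, with uniformly bounded derivatives, subordinate to balls $S$ of radius $1/16$ whose doubles have bounded overlap. Fix $S$. Let $z=z_S$ minimize the continuous function $\ba$ on $\overline{2S}$, and let $\sigma=c\,\mathcal H^{k+1}|_V$ realize $a(\mu_{z,1})$. We will prove that
\begin{align}
|F'(p)-F'(z)|&\lesssim\kappa\,\ba(p)\qquad(p\in2S),\label{coarse}\\
\Big|\int F\chi_S\,d\mu\Big|&\lesssim\kappa\int_{2S}\ba\,d\mu.\label{fine}
\end{align}
These bounds prove the proposition, because $|F'(z_S)|\le\ba$ on $2S$ and
\[
\int FF'\,d\mu=\sum_S\int F\chi_S\,(F'-F'(z_S))\,d\mu+\sum_SF'(z_S)\int F\chi_S\,d\mu.
\]

Let $p\in2S$ and $v=z-p$, and let $v''$ be the component of $v$ normal to $V$. We first show that
\begin{equation}\label{neighbor}
c|v''|\lesssim\ba(p),\qquad\|\mu_{p,2^l}-\sigma\|_*\lesssim\ba(p)\quad(i\le l\le j).
\end{equation}
Let $\sigma'$ realize $a(\mu_{p,1})$. For $g\in C_c^\infty(B_{1/2})$ we have $\int g\,d\mu_{p,1}=\int g(\cdot+v)\,d\mu_{z,1}$, and $\|v\|\le1/4$. Therefore
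\begin{equation}\label{shift}
\Big|\int g\,d\sigma'-\int g(\cdot+v)\,d\sigma\Big|\lesssim\|g\|_{C^{4M}}\,\ba(p).
\end{equation}
Take $g(u)=\chi(u)u''$, with $\chi\in C_c^\infty(B_{1/2})$ even, nonnegative, and equal to $1$ on $B_{3/8}$. The first integral vanishes by oddness, and the second has size comparable to $c|v''|$. This gives the first bound in \eqref{neighbor}. For general $g$, the invariance of $\sigma$ along $V$ shows that removing the translation in \eqref{shift} costs at most $Cc|v''|\|g\|_{C^1}$. By dilation invariance, $\|\sigma'-\sigma\|_*\lesssim\ba(p)$. The second bound now follows from \eqref{chain}.

For \eqref{coarse}, write $F'(p)-F'(z)=\int g\,d\mu_{z,2^j}$ with $g=f'(\cdot+\delta_{2^{-j}}v)-f'$. Since $\|g\|_{C^{4M}}\lesssim\kappa$, replacing $\mu_{z,2^j}$ by $\sigma$ costs at most $C\kappa\ba(z)$, by \eqref{chain}. Also $|\int g\,d\sigma|\lesssim c\,2^{-j}|v''|\lesssim\kappa\ba(p)$. This proves \eqref{coarse}.

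For \eqref{fine}, the oddness of $f$ gives
\[
\int F\chi_S\,d\mu=\frac12\int\Big(\int g_p\,d\mu_{p,2^i}\Big)d\mu(p),\qquad g_p(u)=f(u)\big(\chi_S(p)-\chi_S(p+\delta_{2^i}u)\big).
\]
Here $\|g_p\|_{C^{4M}}\lesssim\kappa$, and $g_p=0$ unless $p\in\frac32S$. By \eqref{neighbor}, we may replace the inner integral by $\Phi(p)=\int g_p\,d\sigma$ at a cost of $C\kappa\int_{2S}\ba\,d\mu$. The function $\Phi$ vanishes outside $\frac32S$, and $\|\Phi\|_{C^{4M}}\lesssim c\kappa$. Since $\sigma$ is invariant under translations along $V$, we have $\int\Phi(z+y)\,d\sigma(y)=0$. Consequently
\[
\Big|\int\Phi\,d\mu\Big|\lesssim c\kappa\min\big(\mu(\tfrac32S),\ba(z)\big).
\]
Let $C_1$ be a large dimensional constant. If $c\le C_1\ba$ throughout $\frac32S$, the first term in the minimum gives \eqref{fine}. Otherwise $c>C_1\ba(p)$ for some $p\in\frac32S$. Testing \eqref{neighbor} with $l=0$ against a bump supported in $B_{1/32}$ then shows that $c\lesssim\mu(2S)$. Thus $c\,\ba(z)\lesssim\int_{2S}\ba\,d\mu$, and \eqref{fine} follows again.
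\end{proof}

\appendix
\section{The growth condition}

The following argument is a parabolic version of one due to David \cite{D}.

\begin{lemma}\label{growth}
Let $\mu$ be non-atomic. If the $n+1$ components of the odd kernel $\mathbf K(u)=\|u\|^{-s}\delta_{1/\|u\|}u$ are bounded on $L^2(\mu)$ with norm at most $A$, then $\theta_0\lesssim A$.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$ and put $\Theta=\mu(B)/r^s>0$. Partition $B$ into boundedly many sets of diameter at most $cr$, with $c>0$ a small dimensional constant. Let $E$ be a piece of largest measure. Suppose that $E'$ is a piece at distance at least $r/8$ from $E$. Since $|\mathbf K(u)|=\|u\|^{-s}$, some component of $\mathbf K(q-p)$ has constant sign and size $\gtrsim r^{-s}$ on $E\times E'$. Hence
\[
r^{-s}\mu(E)\mu(E')\lesssim A\,\mu(E)^{1/2}\mu(E')^{1/2},
\]
which gives $\mu(E')\lesssim(A/\Theta)^2\mu(B)$. A ball $B'$ of radius $r/2$ centered in $E$ therefore satisfies
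\[
\mu(B')\ge\big(1-C(A/\Theta)^2\big)\mu(B).
\]
If $\Theta/A$ is large enough, the density of $B'$ is at least $2\Theta$, and we can repeat the construction. The resulting balls shrink to a point. Their measures stay bounded below, because the relative losses form a geometric series. The limit point is then an atom, a contradiction.
\end{proof}

\end{document}
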